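# Large-Treewidth Graph Decompositions with a Near-Linear Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many node-disjoint subgraphs of treewidth at least $r$ must a graph of treewidth $k$ contain? Chekuri and Chuzhoy showed that there are $h$ of them whenever $hr^2$ or $h^3r$ is at most $k/\operatorname{polylog}k$. They conjectured that $hr\le k/\operatorname{polylog}k$ is enough. We prove this conjecture, which gives the optimal tradeoff up to a polylogarithmic factor. As consequences, we improve their general bounds for Erdős–Pósa-type results and for fixed-parameter algorithms.

## 1 Introduction

Let $G$ be a graph of treewidth $\mathrm{tw}(G)=k$. We ask for which $h$ and $r$ it can be partitioned into $h$ node-disjoint subgraphs of treewidth at least $r$ each. Cliques show that $hr\le k$ is needed in general, and expanders of large girth show that a further logarithmic factor must be lost. Chekuri and Chuzhoy [CC13] found such a partition when $hr^2\le k/\operatorname{polylog}k$ and when $h^3r\le k/\operatorname{polylog}k$. Their Conjecture 1 asks for a linear dependence on both parameters at once. Our main result is that conjecture.

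**Theorem 1.1.** *There is a constant $c$ with the following property. Let $G$ be a graph of treewidth $k\ge2$, and let $h,r$ be positive integers with $hr\le k/(c\log^ck)$. Then $G$ can be partitioned into $h$ node-disjoint subgraphs, each of treewidth at least $r$.*

Like the conjecture, the theorem is existential. The two theorems of [CC13] come with polynomial-time algorithms, and we do not claim one here. The exponent $c$ is large and has not been optimized.

**Motivation and applications.** In [CC13], decompositions replace the Grid-Minor Theorem in packing arguments. Suppose that treewidth $r$ forces one copy of some structure. Theorem 1.1 shows that treewidth $\tilde O(kr)$ forces $k$ disjoint copies, where $\tilde O$ hides polylogarithmic factors. This replaces $kr^2$ by $kr$ in the Erdős–Pósa bound of [CC13], and in the exponent of its fixed-parameter algorithm.

**Overview of techniques and discussion.** Consider an expander of high degree whose edges are replaced by bundles of parallel edges and whose vertices are replaced by large grids. The $h$ subgraphs may have to share every grid while keeping the bundles together. So we must find the right thickness $f$. We aim for about $k/f$ well-linked cells, joined in an expanding pattern of low degree by bundles of about $f$ paths. Known results on minors of expanders then finish the proof. There are three ingredients.

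*A dichotomy at every scale.* For each $f$ we find either many parallel well-linked cells of size $f$, or many small subgraphs that can be routed independently to several large ones. We call the first structure a station. The second is an example of what we call an amplifier. Both come from a single partition that minimizes a potential function.

*Amplifiers compose without loss.* There are up to $\log k$ scales, so we cannot afford to lose even a constant factor at each. A random coloring argument sends paths through amplifiers of all scales without losing any of them on the way.

*Testing for coherence.* If paths between two stations fail to travel in bundles, they form an amplifier of that scale. We build many candidate gadgets and turn the incoherent ones into amplifiers. We then identify a scale at which the remaining gadgets are coherent and above which amplifiers are available. This scale is $f$.

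**Related work.** For fixed $r$, Cames van Batenburg, Huynh, Joret and Raymond [CHJR19] proved that treewidth $s(r)\,h\log(h+1)$ suffices. This is optimal in $h$, but their function $s$ is not polynomial. Joret and Micek [JM26] gave a tight bound for disjoint cycles of prescribed lengths. The grid-minor bounds of Chuzhoy and Tan [CT21] and Hajiaghayi [Haj26] give much weaker decompositions than [CC13]. Both papers use a dichotomy between a path-of-sets system and a crossbar, with a polynomial loss. Theorem 3.1 is in the same spirit, and we borrow the word crossbar for a related object.

Several tools come from earlier work. Clusterings that minimize a potential, and random partitions of the clusters, appear in [Chu12, CC13, CC16]. Playing the cut-matching game along a path-of-sets system is from [CC15]. Lemma 2.3 is a weighted form of the tangle matroid of [RS91], and versions of Lemma 2.8 appear in [CKL22, FHMV24].

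**Organization.** Section 3 reduces Theorem 1.1 to two statements, which are proved in Sections 4 and 5. Section 6 contains the applications.

## 2 Preliminaries and Notation

Logarithms are to base 2, and *disjoint* means node-disjoint. A *linkage* is a set of disjoint paths, where one-vertex paths are allowed. Two vertex sets are *linked* if any two subsets of equal size, one from each, are joined by a linkage of that size. A set is *node-well-linked* if it is linked to itself.

**Well-linkedness and treewidth.** A nonnegative vertex weighting $\nu$ is *$\alpha$-well-linked* if every vertex partition $(X,X')$ is crossed by at least $\alpha\min\{\nu(X),\nu(X')\}$ edges. We identify a set with its indicator function, so a node-well-linked set is 1-well-linked. A multigraph is an *$\alpha$-expander* if its vertex set is $\alpha$-well-linked. It has *conductance at least $\alpha$* if its degree function is $\alpha$-well-linked. In a $\frac12$-expander on $z$ vertices, any partition into parts of size at most $z/2$ is crossed by at least $z/4$ edges. Throughout, $\alpha,\beta\le1$.

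**Lemma 2.1** ([Ree97], [CC13, Section 2]). *A graph of treewidth $k$ has a node-well-linked set of size at least $k/4$. A subcubic graph with an $\alpha$-well-linked set $T$ has treewidth at least $\alpha|T|/9-1$.*

The next three lemmas are proved in the Appendix.

**Lemma 2.2.** *Let $C_1,C_2,\dots$ be disjoint graphs, and let $\nu$ be $\alpha$-well-linked in each. Join them by internally disjoint paths with interiors outside the $C_i$, so that each vertex $x$ is an end of at most $\nu(x)$ paths. Suppose that $\nu'\le\nu$ is $\beta$-well-linked after each $C_i$ is contracted and the paths are viewed as edges. Then $\nu'$ is $\alpha\beta/3$-well-linked in the uncontracted graph.*

**Lemma 2.3.** *Let $\nu$, with values in $\{0,\dots,4\}$, be $\alpha$-well-linked in a connected subcubic graph. There is a family of vertex sets, called* free, *that contains $\emptyset$ and has the following properties.*

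1. *Any two free sets, equal or not, are linked.*
2. *For a free set $I$, call $x$* forbidden *if $x\in I$ or $I\cup\{x\}$ is not free. The forbidden vertices have total weight at most $50|I|/\alpha$.*

**Lemma 2.4.** *Let $s$ be a nonnegative integer weighting of a multigraph, of total at most $W$. One can delete at most $\phi W\log W$ edges so that $s$ is $\phi$-well-linked in every component.*

**Expanders.** In each round of the *cut-matching game* on an even number $z$ of vertices, we choose a bisection and an adversary adds a perfect matching across it.

**Theorem 2.5** ([KRV09]). *We can force the union of the matchings to be a $\frac12$-expander within $O(\log^2z)$ rounds.*

**Theorem 2.6** ([CN19, Theorem 1.1]; see also [Kri19, Theorem 8.1]). *There is a constant $c$ such that every $N$-vertex $\alpha$-expander of maximum degree $d$ contains as a minor every graph with at most $(\alpha/d)^cN/(c\log N)$ vertices and edges in total.*

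**Pre-processing.** A *strong path-of-sets system* of length $\ell$ and width $W$ consists of disjoint connected subgraphs $S_1,\dots,S_\ell$. Each $S_i$ contains disjoint sets $A_i,B_i$ of size $W$ that are node-well-linked in $S_i$ and linked to each other there. Each $B_i$ with $i<\ell$ is joined to $A_{i+1}$ by $W$ paths. All these paths are disjoint, and their interiors avoid the $S_i$.

**Theorem 2.7** ([CC15, Theorem 1.1], [CC16, Theorem 3.5]). *A graph of treewidth $k$ has a subcubic topological minor with $O(k^4)$ vertices and treewidth $\Omega(k/\operatorname{polylog}k)$. A graph of treewidth $k$ contains a strong path-of-sets system of length $\ell>2$ and width $W>2$ whenever $W\ell^{48}\le k/\operatorname{polylog}k$.*

Disjoint subgraphs of a minor lift to disjoint subgraphs of no smaller treewidth. So from now on $G$ is subcubic and has $n$ vertices. Let $L$ be the power of two with $\log n\le L<2\log n$. We assume that $n$ is sufficiently large, and *polylogarithmic* means $L^{O(1)}$. The following lemma is also proved in the Appendix.

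**Lemma 2.8.** *Let $H$ be a bipartite multigraph on at most $n$ vertices with conductance at least $\phi$, and let $0<\rho\le1$. Suppose that any two vertices $x,y$ are joined by at most $\epsilon\min\{d(x),d(y)\}$ edges, where $\epsilon\le\rho^2\phi^4/L^2$. Put each vertex in $U$ independently with probability $\rho$. With probability at least $1-1/n$, every vertex $x$ has at least $\rho d(x)/2$ edges to $U$, and $H[U]$ has conductance at least $\phi^2/16$.*

## 3 Proof of Theorem 1.1

**Definition.** A *crossbar of order $Q$* consists of disjoint connected subgraphs: $Q$ *rooms* and any number of *switches*. A switch $C$ has a *size* $x_C\ge1$, a set of $x_C$ *inputs*, and a matching of $x_C$ edges to each room. The *width* of the crossbar is $m=\sum_Cx_C$. We require the following.

- In each switch, any two of these $Q+1$ sets are linked: the inputs, and the end sets of the $Q$ matchings.
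- In each room, the $m$ matching edges have distinct ends, called *entries*. The room has $2Qm$ further vertices, called *outputs*. Its entries and outputs together are node-well-linked in it.

**Theorem 3.1.** *For all positive integer constants $c_1,c_2$ there is an integer $c_3$ with the following property. Put $Q=L^{c_1}$, $Y=L^{c_2}$ and $P=L^{c_3}$. Consider a strong path-of-sets system in $G$ of length $\ell=L^3$ and even width $W$, with $A=A_1$ and $B=B_\ell$. For every positive integer $f\le W/P$, the system contains one of the following.*

1. *At least $W/(Pf)$ disjoint subgraphs, each containing $f$ vertices of $A$ and $f$ vertices of $B$ that together are node-well-linked in it.*
2. *Disjoint crossbars of order $Q$ and total width at least $W/P$. Their inputs lie in $A$, their outputs lie in $B$, their switches have size at most $f$, and each has width at least $Yf$.*

**Theorem 3.2.** *There are constants $c_1,c_2$ with the following property. A crossbar in $G$ of order $L^{c_1}$ and width $m\ge rL^{c_2}$, whose switches have size at most $r$, contains at least $m/(rL^{c_2})$ disjoint subgraphs of treewidth at least $r$.*

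**Proof of Theorem 1.1.** By increasing $c$, we may assume that $k$ is large. After pre-processing, $L=O(\log k)$, and we have a system of length $L^3$ and even width $W\ge k/\operatorname{polylog}k$. Apply Theorem 3.1 with $f=9r$ and the constants of Theorem 3.2. In outcome 1, each subgraph has treewidth at least $r$ by Lemma 2.1. In outcome 2, apply Theorem 3.2 to each crossbar, with $9r$ in place of $r$. Either way we get $k/(r\operatorname{polylog}k)\ge h$ disjoint subgraphs. Keep $h$ of them, and add the unused vertices to one of these. ∎

## 4 Proof of Theorem 3.1

Let $G_0$ be the graph formed by the system. It contains $W$ disjoint paths from $A$ to $B$, each meeting every $A_i$ once. Call them *wires*.

Play the cut-matching game on the wires. The bisection in round $i$ is a bisection of $A_i$, and we answer it with a linkage in $S_i$. Call the paths of these linkages *chords*. There are $L^3W/2$ chords, and they are disjoint. Viewed as edges between wires, they form an $L^3$-regular $\frac12$-expander.

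Set
$$\Lambda=L^8,\qquad \eta=\frac1{Q^2L^{47}},\qquad F=f/\eta^2 .$$
Let $F^+\ge2F$ be $f$ times a polylogarithmic factor, to be fixed at the end. Taking $P$ large ensures that $F^+\le W/2$.

A *configuration* is a partition of $V(G_0)$ into connected *classes*, together with a set of *kept* wires. Each kept wire must lie inside one class, and the number $s(C)$ of kept wires in a class $C$ must be at most $F^+$. An edge is *crossing* if its ends lie in different classes. Let $x_R$ be the number of crossing edges on a chord $R$, and let $g(x)=\sum_{i=1}^x1/i$. Note that $g(x_R)\le L$. Choose a configuration that minimizes
$$\Phi=\#\{\text{classes}\}+\Lambda\cdot\#\{\text{wires not kept}\}+\sum_Rg(x_R)+\eta\sum_Cs(C)\log s(C).$$
Give each crossing edge on a chord $R$ the *weight* $1/x_R$, and give all other edges weight 0. Making $y$ crossing edges of $R$ non-crossing lowers $g(x_R)$ by at least $y/x_R$, which is their total weight.

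**Claim 4.1.** *There are at least two classes, and the total edge weight is at least $W/8$.*

**Proof.** There is a configuration with one class for each wire and all wires kept. Hence $\Phi\le L^4W$, and at most $W/L^4$ wires are not kept. As $F^+\le W/2$, there are at least two classes.

Partition the wires by class, making those not kept singletons. At least $W/4$ chords join different parts, and at most $W/L$ chords end on a wire that is not kept. So at least $W/8$ chords have $x_R\ge1$, and each of them has weight 1. ∎

For a subset $S$ of a class $C$, let $e(S)$ count the edges between $S$ and $C\setminus S$. Let $a(S)$ count the $A$-ends of kept wires in $S$, and let $\mu(S)$ be the weight of the crossing edges with an end in $S$. For a set $X$ of classes, let $\mu_{\rm in}(X)$ be the weight of the edges between its members.

**Claim 4.2.**

(a) *In each class, the ends of the kept wires are $\eta/(4\Lambda)$-well-linked.*

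(b) *$\mu(S)\le4\Lambda(e(S)+a(S))$ for every subset $S$ of a class.*

(c) *If the union of $X$ is connected and $s(X)\le F^+$, then $|X|-1+\mu_{\rm in}(X)\le\eta Ls(X)$. If $X=\{C,C'\}$, the right side can be replaced by $2\eta L\min\{s(C),s(C')\}$. In particular, every class has $s(C)\ge1$.*

**Proof.** (a) Consider a cut of $C$ with $e$ edges. Drop the at most $e$ kept wires that use these edges, and replace $C$ by the components of the two sides. Let $s_1\le s_2$ count the remaining kept wires on the two sides. The first three terms of $\Phi$ grow by at most $(\Lambda+2)e$, and the last falls by at least $\eta s_1$. So $s_1\le(\Lambda+2)e/\eta$. The corresponding side contains at most $2(s_1+e)\le4\Lambda e/\eta$ ends of originally kept wires.

(b) Assume that $S\neq\emptyset$, and write $e=e(S)$. Drop the at most $e+a(S)$ kept wires that meet $S$. Replace $C$ by the at most $e$ components of $C\setminus S$. Call a chord *exceptional* if it uses an edge between $S$ and $C\setminus S$. There are at most $e$ such chords.

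Consider a chord that is neither exceptional nor contained in $S$. Each of its maximal subpaths in $S$ has a neighbor on the chord outside $C$. Move the subpath to the class of such a neighbor. After doing this for all these chords, add each component of what is left of $S$ to an adjacent class.

No non-exceptional chord gains a crossing edge, and each loses at least half of its crossing edges that have an end in $S$. Minimality gives
$$0\le e+\Lambda(e+a(S))+eL-(\mu(S)-e)/2,$$
which implies (b).

(c) Merging the classes of $X$ lowers the first three terms by at least $|X|-1+\mu_{\rm in}(X)$. It raises the last by at most $\eta Ls(X)$. For two classes with $s\le s'$ kept wires, the rise is at most $\eta s(L+2)\le2\eta Ls$. ∎

Call a class *large* if $s(C)>F$, and *small* otherwise.

### 4.1 Case 1: the large classes contain at least $W/(64\Lambda)$ kept wires

There are at least $W/(64\Lambda F^+)$ large classes. In each, apply Lemma 2.3 to the ends of the kept wires. Add $f$ ends in $A$ and $f$ ends in $B$ to a free set, one at a time. This is possible because at most $400\Lambda f/\eta\le F$ ends are ever forbidden. We obtain outcome 1.

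### 4.2 Case 2: the large classes contain fewer than $W/(64\Lambda)$ kept wires

By Claims 4.1 and 4.2(b), the edges between small classes have weight at least $W/16$. Select each of these edges independently, with probability equal to its weight.

A sum of independent indicator variables is at least $x$ with probability at most $2^{-x}$, provided that $x$ is at least six times its mean. There are at most $2n(2n)^j$ subsets $S$ of classes with $e(S)=j$, and at most $n^j$ sets of $j$ classes. By the Chernoff and union bounds, we may fix a selection of at least $W/32$ edges with two properties:

- at most $6\mu(S)+4L(e(S)+1)$ selected edges have an end in $S$, for every subset $S$ of a class;
- at most $6\mu_{\rm in}(X)+4L(|X|-1)$ selected edges lie between members of $X$, for every nonempty set $X$ of classes.

Combining these with Claim 4.2 gives the following.

(S1) At most $25\Lambda(e(S)+a(S))$ selected edges have an end in $S$.

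(S2) Two small classes $C,C'$ are joined by at most $8\eta L^2\min\{s(C),s(C')\}$ selected edges.

(S3) If the union of $X$ is connected and $s(X)\le F^+$, then $X$ spans at most $4\eta L^2s(X)$ selected edges.

Let $\nu(x)\le4$ count the kept wires and selected edges that end at $x$. By Claim 4.2(a) and (S1), $\nu$ is $L^{-O(1)}$-well-linked in every class.

**Finding expanders.** The selected edges form a multigraph on the small classes. Take a bipartite subgraph with at least $W/64$ edges. Apply Lemma 2.4 to it with the weighting $s$ and $\phi=1/(128L)$. At least $W/128$ edges remain. Let $H$ be any remaining component that has an edge, and let $d$ denote degree in $H$.

If a class $C$ of $H$ had $s(C)>s(H-C)$, then (S2) would give $\phi s(H-C)\le d(C)\le8\eta L^2s(H-C)$, which is false. Together with (S1), this shows that
$$\phi s(C)\le d(C)\le25\Lambda s(C).\tag{1}$$
Thus $H$ has conductance at least $L^{-10}$, and by (S2) its edge multiplicities are at most $\eta L^4\min\{d(C),d(C')\}$. Also $|E(H)|\ge\phi s(H)/2$, so (S3) forces $s(H)>F^+$. By (1), the values $s(H)$ sum to at least $W/(1600\Lambda)$.

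**Finding a crossbar in $H$.** Color the classes of $H$ at random with colors $0,\dots,Q$. By Lemma 2.8, we may assume that every class $C$ has at least $d(C)/(2Q+2)$ edges to each color, and that each color induces conductance at least $L^{-20}/16$. By (1), each color has total $s$-value at least $s(H)/L^{O(1)}$.

For $c\ge1$, let room $c$ be the union of the classes of color $c$ and the $H$-edges between them. Each such class has $\nu(C)\le27\Lambda s(C)$, which is at most a polylogarithmic multiple of its degree within the color. By Lemma 2.2, there is $\alpha=L^{-O(1)}$ such that $\nu$ is $\alpha$-well-linked in every room and every class.

We maintain one free set in each room, and $Q+1$ free sets of a common size $x_C\le f$ in each class $C$ of color 0. All are initially empty. *Adding a unit at $C$* means doing the following, without ever adding a forbidden vertex.

- Add an $A$-end of a kept wire to set 0 of $C$.
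- For each $c\ge 1$, choose an $H$-edge from $C$ to room $c$. Add its ends to set $c$ of $C$ and to the set of the room.
- Add $2Q$ $B$-ends of kept wires to the set of each room.

Add units as long as possible, and let $m$ be their number. By Lemma 2.3, the result is a crossbar of width $m$ whose switches are the classes with $x_C\ge1$.

The process can stop for two reasons. The first is that some room runs out of $B$-ends, in which case it has at most $50(2Q+1)(m+1)/\alpha$ of them. The second is that each class of color 0 is blocked, in one of three ways:

- $x_C=f$. These classes have total $s$-value at most $m/\eta^2$.
- All its $A$-ends of kept wires are forbidden. These classes have total $s$-value at most $50m/\alpha$.
- All its edges to some room have a forbidden end. There are $O(Q^2m/\alpha)$ such edges in all, and the class has at least $\phi s(C)/(2Q+2)$ of them.

For either reason, some color has total $s$-value at most $(m+1)L^{O(1)}$. Hence $m+1\ge s(H)/P_1$ for a polylogarithmic $P_1$ that does not depend on $F^+$. Choose $F^+=\max\{2F,2P_1Yf\}$. Then $m\ge s(H)/(2P_1)\ge Yf$. Doing this in every component $H$ gives outcome 2. ∎

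## 5 Proof of Theorem 3.2

Set
$$q=L^3,\qquad p=L^{10},\qquad M=L^{80},\qquad f_i=M^i.$$
Let $J\ge1$ be least with $f_J\ge r$. Then $J<L$ and $f_J\le rM$. An *index* is one of $0,\dots,J-1$. Let $Q=L^{c_1}$, and let $w$ be the largest power of two that is at most $m/(2Q^2)$.

The construction uses $L^{O(1)}$ rooms, with an exponent independent of $c_1$ and $c_2$. We choose $c_1$ so that unused, or *fresh*, rooms are always available. We then choose $c_2$ so that $w/f_{J+4}$ exceeds every power of $L$ that we need.

Form $Q^2$ disjoint *bins* of switches, each of total size at least $w$. For each pair of rooms, use one bin to join the pair by $w$ disjoint paths, called their *link*. A vertex set is *attached* to a room if a linkage joins it to entries of that room. Since the entries are node-well-linked, we have two facts.

- If two sets are attached to different rooms, then any subsets of the same size, at most $w$, can be joined through these rooms and their link.
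- Sets of size at most $w$ that are attached to different rooms can be jointly attached to a fresh room.

Different gadgets will be built from different rooms, and so will be disjoint.

A spare bin together with $q+1$ fresh rooms is a *distributor*. Its inputs are the switch ends of the matchings to one of the rooms, so they are attached to that room. The switches divide the inputs into *groups* of size at most $f_J$. For every coloring of the groups with $q$ colors, a linkage sends the inputs of color $c$ to the $c$-th of the other rooms.

### 5.1 Stations and amplifiers

**Definition.** A *station of level $i$* is a family of $w/f_i$ disjoint subgraphs, called *cells*. Each cell has two disjoint *sides* of $f_i$ vertices, whose union is node-well-linked in the cell. A linkage *crosses* the station if each path meets the cells in a single subpath, which runs between the sides of a cell. All paths must run in the same direction.

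**Definition.** Let $t\in\{p,q\}$. A *$t$-amplifier of type $[i,i']$ and width $v$* is a graph with the following features.

- It has $v$ *inputs*, divided into *groups* of size at most $f_i$.
- It has at most $w/f_{i'}$ disjoint *cells*, each with one of $t$ colors. Each cell has a node-well-linked set that consists of *entries* and at least $f_{i'}$ *outputs*.
- For every $t$-coloring of the groups, there is a linkage that takes each input to an entry of a cell of its color, and meets the cells only at its ends. A cell with $o$ outputs receives at most $o/(2t)$ paths.

We can reduce the width by discarding inputs. A $p$-amplifier gives a $q$-amplifier by discarding the cells of the other colors.

**Lemma 5.1.** *Suppose that a linkage $\mathcal P$ of at least $\gamma w$ paths crosses a station of level $i$ and then a station of level $i'\ge1$. Suppose that no cell of the first shares more than $\gamma f_i/t^3$ paths with a cell of the second. Then there is a $t$-amplifier of type $[i,i']$ and width at least $\gamma w/(16t^2)$. Its inputs are first vertices of paths of $\mathcal P$. Its cells are those of the second station, with their far sides as outputs. Its linkages follow $\mathcal P$ outside the first station.*

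**Proof.** Consider the cells $C$ of the first station that carry $d_C\ge\gamma f_i/2$ paths. Together they carry at least $\gamma w/2$ paths, and each has $d_C\ge t^3/2$. Color the cells of the second station at random. By the Chernoff bound, we may assume that each such $C$ has at least $d_C/(2t)$ paths to each color. Let the first vertices of $\lfloor d_C/(4t^2)\rfloor$ paths through $C$ form a group. This gives the stated width.

Given a coloring of the groups, spread each group's demand evenly over the paths from its cell to its color. Each path gets at most $1/(2t)$, so each cell of the second station gets at most the integer $f_{i'}/(2t)$. By integrality of flows, we can choose distinct paths that meet the demands and obey this bound. Join the inputs to the chosen paths inside the cells $C$. ∎

The next lemma says that the loss does not grow with the number of amplifiers.

**Lemma 5.2.** *Let $v$ be a power of two with $w/L^{32}\le v\le w$, and let $s\ge0$. Suppose that we have, in order:*

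- *$v$ vertices divided into* sources *of equal size $b$;*
- *$t$-amplifiers of width $v$ and types $[i_1,i_1'],\dots,[i_s,i_s']$;*
- *$v$ vertices divided into* final groups *of size at most $f_{i_{s+1}}$.*

*Assume that $b\ge f_{i_1+1}v/w$ and that $i_{a+1}<i_a'$ for $1\le a\le s$. Assume also that consecutive items are joined by disjoint connecting subgraphs, in which any set of at most $v$ source vertices or outputs can be linked to groups of the next item. Then there are a $t$-coloring of the final groups and a linkage that has $b/(4t^2)$ paths from each source to the final groups of each color.*

**Proof.** We use the following consequence of the Chernoff bound. Suppose that $z\ge f_{i+1}v/(2w)$ disjoint paths end in groups of size at most $f_i$, and color the groups at random. Since $z/(tf_i)\ge L^{38}/2$, with probability at least $1-n^{-2}$ each color receives at least $z/(2t)$ of the paths.

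Link all source vertices to the first set of groups, and color these groups at random. Each source then has at least $b/(2t)$ paths to each color. Keep $b/(4t^2)$ of them, and give them that color. We have $v/(4t)$ colored paths, and we will extend all of them.

Suppose that the paths end at inputs of amplifier $a$, in groups of their own colors. Extend them through the amplifier. Let $y_C$ be the number that reach its cell $C$. Choose
$$z_C=\max\{2ty_C,\ f_{i_a'}v/(2w)\}$$
outputs of $C$, which is possible by the definition of an amplifier. We have $\sum_Cz_C\le v/2+v/2=v$, so all chosen outputs can be linked to the next set of groups.

Color those groups at random. With positive probability, every cell $C$ has at least $z_C/(2t)\ge y_C$ of its new paths ending in groups of its own color. Inside $C$, join the $y_C$ arriving paths to such paths. Repeating this for each amplifier proves the lemma. ∎

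### 5.2 Stars

A sequence of $L^3+2$ fresh rooms gives a strong path-of-sets system of width $w$ and length $L^3$. Its sets $A$ and $B$ are attached to the first and last rooms. A *trial for index $j$* is an application of Theorem 3.1 to such a system, with order $p$, $Y=M^4$ and $f=f_{j+4}$. Let $P$ be the resulting loss. For each index, run a sufficiently large polylogarithmic number of trials.

Call $j$ *open* if at least half of its trials have outcome 1. In that case any $PM^4$ such trials give a station of any of the levels $j,\dots,j+4$, after shrinking the sides of the cells. We attach the two sides of the station to two fresh rooms.

If $j$ is not open, consider the crossbars from its trials. In each switch $C$ keep $\lceil x_C/M^4\rceil\le f_j$ inputs, as a group. Each crossbar retains at least $f_{j+4}$ inputs, and each trial with outcome 2 retains at least $w/(PM^4)$. So some collection of at most $w/f_{j+4}$ crossbars has at least $w$ inputs. Take their rooms as cells, colored by their numbers. This gives a $p$-amplifier of type $[j,j+3]$ and width $w$.

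A *raw amplifier for $j$* is a $p$-amplifier of type $[j,j+3]$ and width $w$ whose inputs and outputs are attached to two rooms of its own. We build $L^7$ of them for each index that is not open.

If some index is open, we make the following construction. An *arm* has one station of each level in $\{j,\dots,j+4:j\text{ open}\}$. The stations are arranged by increasing level, and consecutive ones are joined by $w$ disjoint paths. Fix $w$ disjoint *strands* that cross all the stations. Their *outer* ends are at the lowest level, and their *inner* ends are at the highest.

A *star* consists of a room, its *core*, and $L^{10}$ arms whose inner ends are attached to the core. The outer ends of each arm are attached to a separate room. A *traversal* is a linkage in the star that starts at outer ends of one arm, its *first* arm, and finishes at outer ends of another. It must cross the stations of both arms in order.

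**Definition.** Let $j$ be open, and let $\mathcal P$ cross the stations of two arms, one of which is designated as first. Each path has a *large cell* in the level-$(j+4)$ station of the first arm, and a *small cell* in the level-$j$ station of each arm. The path is *$j$-light* if its large cell shares fewer than $f_j/M$ paths of $\mathcal P$ with one of its small cells.

**Observation 5.3.**

(a) *The paths that are not $j$-light determine at most $M^{10}w/f_{j+4}$ triples of cells.*

(b) *Any set of at least $\gamma w$ $j$-light paths, where $\gamma\ge L^{-42}$, gives through Lemma 5.1 a $t$-amplifier of type $[j,j+4]$ and width at least $\gamma w/(32t^2)$.*

**Proof.** For (a), these paths join a large cell to at most $M^5$ cells of each level-$j$ station. For (b), half of the paths are light with respect to the same level-$j$ station. Orient them from that station toward their large cells, and note that $1/M\le\gamma/(2t^3)$. ∎

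A star *fails at $j$* if some traversal has at least $w/L^{42}$ $j$-light paths. Such a star contains a $p$-amplifier of type $[j,j+4]$ and width at least $w/L^{63}$. Its inputs are outer ends of one arm. Its outputs can be continued to the outer ends of the other arm along strands and, if necessary, through the core. Since $L^{63}\le M$, any $L^{63}$ stars that fail at $j$ together give a raw amplifier for $j$.

Build $L^{72}$ stars, and process the open indices in turn. If at least $L^{70}$ remaining stars fail at $j$, remove that many and turn them into $L^7$ raw amplifiers. Otherwise, remove all stars that fail at $j$, and call $j$ *clean*. At the end keep $L^{10}$ of the remaining stars. From now on, *star* means one of these. We have arranged that:

- no star fails at a clean index;
- every index that is not clean has $L^7$ raw amplifiers.

### 5.3 Cables

A *cable* between arms of two different stars is a linkage in which each path consists of a strand of each arm and a path joining their outer ends. We designate one of its arms as first. Join every pair of stars by an *ordinary* cable of $w$ paths, using new arms each time. Each star has one arm left.

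The cells of a raw amplifier have not been tested for coherence. We therefore fix paths through the raw amplifiers once and for all, and use only these paths later.

For a clean index $i$, let $i^+$ be the next clean index, or $J$ if there is none. Take the outer ends of a leftover arm as sources, grouped by the level-$(i+3)$ cells of their strands. Follow them with one raw amplifier for each of $i+1,\dots,i^+-1$.

**If $i^+<J$,** take as final groups the outer ends of another leftover arm, grouped by level-$(i^++1)$ cells. Apply Lemma 5.2 with $t=p$ and $v=w$. We get a *special cable* for $i$, with $w/(4p)$ paths. Each cell of the final station has a single color. So a level-$(i+3)$ cell at the start shares at most $f_{i+3}/(4p^2)$ paths with a level-$(i^++1)$ cell at the end.

**If $i^+=J$,** take the groups of a distributor as final groups, and apply Lemma 5.2 in the same way. Continue the paths of the first $q$ colors through the distributor to the leftover arms of $q$ further stars. We get a *fan*: $q$ disjoint cables, its *branches*, that go from a common arm of a *root* star to $q$ *leaf* stars. Each level-$(i+3)$ cell of the root arm carries $f_{i+3}/(4p^2)$ paths of each branch.

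For every clean index, install $L^6$ such special cables or fans. Use different stars for all of them, which is possible because $L^6(2L+q+1)\le L^{10}$.

For a clean index $j$, call a cable *$j$-bad* if it has more than $(j+1)w/L^{25}$ $j$-light paths. A cable that is not $j$-bad has at most $w/L^{24}$ of them. Call $j$ *quiet* if some set of at most $(j+1)L^4$ stars contains an end of every $j$-bad cable.

### 5.4 From a thick expander to a decomposition

Both cases of the proof end with the following lemma.

**Lemma 5.4.** *For every constant $a$ there is a constant $a'$ with the following property. Suppose that we have:*

- *disjoint subgraphs of $G$, called cells, each with an $L^{-a}$-well-linked set of at most $F$ terminals;*
- *disjoint paths, called segments, that join terminals of different cells and otherwise avoid the cells;*
- *a $\frac12$-expander $\Gamma$ on $z$ tokens, which are placed in the cells with at most $F$ in each;*
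- *for all but $z/100$ edges of $\Gamma$, a walk along segments between the cells of its ends, with no segment used by two walks.*

*Suppose that segments join at most $\Pi$ pairs of cells, that $\Pi F\le zL^a$, and that $F\le rL^a$. Then the cells and segments contain $\lfloor z/(rL^{a'})\rfloor$ disjoint subgraphs of treewidth at least $r$.*

**Proof.** We may assume that $z>2F$. Let $u=\lceil z/(100\Pi)\rceil$. Let $K$ be the graph on the cells in which two cells are adjacent if at least $u$ segments join them. At most $z/100$ segments join nonadjacent cells. The graph $K$ has maximum degree at most $F/u\le100L^a$, and at most $2\Pi$ non-isolated vertices.

By Lemma 2.4, we can delete at most $z/(100F)$ edges of $K$ so that every component is a $1/(200L^{a+1})$-expander. These edges account for at most $z/100$ segments. So all but $3z/100$ edges of $\Gamma$ stay within a component. Some component $K_0$ therefore holds more than $z/2$ tokens, and has at least $z/(2F)$ vertices.

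Let $s=\lceil216rL^a/u\rceil$, so that $Fs\le rL^{O(1)}$. Bounded-degree expanders provide graphs with $O(s)$ vertices and edges and treewidth at least $s$. Apply Theorem 2.6 to a disjoint union of these. It shows that $K_0$ contains $\lfloor z/(rL^{a'})\rfloor$ disjoint subgraphs of treewidth at least $s$.

Let $K'$ be one of them. It has a node-well-linked set of at least $s/4$ cells. Choose $u$ terminals in each of these cells. By Lemma 2.2 with $\beta=1$, the chosen terminals are $L^{-a}/3$-well-linked in the union of the cells and segments of $K'$. By Lemma 2.1, this union has treewidth at least $us/(108L^a)-1\ge r$. ∎

In both cases we apply Lemma 5.2 with
$$t=q,\qquad v=w/L^{32},$$
and continue the paths of color $c$, called *legs*, to a room $R_c$. Divide the legs of each source into *tokens*, each consisting of one leg of every color. There are $z=v/(4q^2)=w/(4L^{38})$ tokens.

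Play the cut-matching game on the tokens for $q/2$ rounds. In round $i$, join the legs of color $2i-1$ of one half to the legs of color $2i$ of the other half, by a linkage from $R_{2i-1}$ to $R_{2i}$. This gives a $\frac12$-expander $\Gamma$ whose edges are represented by disjoint paths.

Since $z\ge m/(16Q^2L^{38})$, Theorem 3.2 follows once we verify the hypotheses of Lemma 5.4.

### 5.5 Case 1: no index is quiet

For each clean index $j$, choose a $j$-bad cable so that no two chosen cables share a star. This can be done greedily, since no $L^4$ stars meet all the $j$-bad cables. By Observation 5.3(b), the cable gives a $q$-amplifier of type $[j,j+4]$ and width $v$. Its inputs are attached to one core, and its outputs are attached along strands to the other. For every other index, take an unused raw amplifier. Arrange these amplifiers by increasing index, and finish with a fresh distributor.

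For the sources, take a fresh room, and mark the $w$ ends of its link toward the first amplifier. Root a spanning tree of the room at a leaf, and repeatedly cut off a minimal rooted subtree with at least $M$ marked vertices. Each subtree has fewer than $2M$ marked vertices, so we obtain $v/M$ disjoint trees. Let $M$ marked vertices of each tree form a source.

Lemma 5.2 applies with $b=M$. The rooms $R_c$ are those of the distributor, and the game uses their links.

In Lemma 5.4, the cells are the trees, and their $M$ terminals are $1/M$-well-linked. The segments are the paths of $\Gamma$ that join different trees. An edge of $\Gamma$ within one tree gets the empty walk. We have $F=M$ and $\Pi\le qz$, as required.

### 5.6 Case 2: some index is quiet

Let $j$ be the largest quiet index, and let $Z$ be a set of at most $(j+1)L^4$ stars that meets all $j$-bad cables. We use only stars outside $Z$, so no cable that we use is $j$-bad.

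**Choosing the amplifiers.** For each clean $i\ge j$, choose a special cable or fan for $i$ that avoids $Z$. This is possible because $|Z|<L^6$. Choose one more star $U$ outside $Z$.

For each clean $i>j$, choose an $i$-bad cable that avoids $Z$ and all stars chosen so far. Such a cable exists because $i$ is not quiet, and fewer than $L^4$ stars are ever chosen. Now use only the paths of these cables that are not $j$-light.

- The $i$-bad cable has at least $(i-j)w/L^{25}$ paths that are $i$-light but not $j$-light. By Observation 5.3(b), they give a $q$-amplifier of type $[i,i+4]$ and width $v$.
- The special cable for $i$ retains at least $w/(8p)$ paths. Since $p\ge2q^3$, Lemma 5.1 applies with $\gamma=1/(8p)$. It gives a $q$-amplifier of type $[i+3,i^++1]$ and width $v$.
- The fan, which belongs to the last clean index $i$, loses at most $qw/L^{24}$ paths. So at least half of its level-$(i+3)$ root cells retain $f_{i+3}/(8p^2)$ paths of every branch. In each such cell take this many strands, and let their inner ends form a final group. There are at least $w/(16p^2)\ge v$ such ends. Whatever color $c$ a group receives, it can be linked inside its cell to retained paths of branch $c$.

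For the sources, use the arm of $U$ that has no ordinary cable. For each of its level-$(j+4)$ cells, take the outer ends of $b=f_{j+4}v/w$ strands through that cell. Legs follow these strands to the core.

Arrange the items in this order: the sources, the special cable for $j$, the $j^+$-bad cable, the special cable for $j^+$, and so on, ending with the fan. If $j$ is the last clean index, the fan comes directly after the sources. The types
$$[j+3,\ j^++1],\quad[j^+,\ j^++4],\quad[j^++3,\ \cdot\,],\quad\dots$$
satisfy the conditions of Lemma 5.2.

To connect one item to the next, continue along strands to the core. Then cross the ordinary cable to the star at which the next item starts, and pass through its core. On the ordinary cable use only paths that are not $j$-light; there are at least $w/2\ge v$ of them.

The rooms $R_c$ are the cores of the leaves of the fan. For the game, use the paths that are not $j$-light in the ordinary cables between these leaves.

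**Counting pairs of cells.** We have used at most $2q$ stars and at most $2q$ cables. In each star, the pieces of the paths of $\Gamma$ form a traversal. In $U$, regard the source arm as first. Since $j$ is clean, each traversal has fewer than $w/L^{42}$ $j$-light paths. Discard the edges of $\Gamma$ whose paths contain such a piece. There are at most $2qw/L^{42}\le z/100$ of them.

In Lemma 5.4, take as cells the level-$(j+4)$ cells of the source arm, and the level-$j$ cells of all other arms used. Their sides are the terminals, so $F=2f_{j+4}\le2rM^5$. Each token is placed in the cell of its source. The segments are the portions of the remaining paths between consecutive cells.

A segment inside a star belongs to a path of the traversal that is not $j$-light. Any other segment runs between the two level-$j$ stations of a cable. The amplifiers and the fan reroute paths only at stations of level greater than $j$, or between such a station and the core. Hence this segment is part of a path of the cable that is not $j$-light. Observation 5.3(a) now gives
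$$\Pi\le4qM^{10}w/f_{j+4}.$$
Therefore $\Pi F\le8qM^{10}w\le zL^{O(1)}$, and Lemma 5.4 applies. This completes the proof of Theorem 3.2. ∎

## 6 Applications

Both results follow the framework of [CC13, Section 5], and need only the existence of the decomposition. By Theorem 1.1, there is an integer $c$ such that treewidth at least
$$\tau(k)=ckr\lceil\log(2kr)\rceil^c$$
forces $k$ disjoint subgraphs of treewidth at least $r$.

### 6.1 Fixed-parameter algorithms

**Theorem 6.1.** *Let $\pi$ be a minor-closed parameter with nonnegative integer values. Suppose that it is positive on all graphs of treewidth at least $r$, and is at least the sum of its values on the components. Suppose also that it can be computed in time $g(w)n^{O(1)}$ from a tree decomposition of width at most $w$. Then one can decide whether $\pi(G)\le k$ in time $\big(2^{\tilde O(kr)}+g(\tilde O(kr))\big)n^{O(1)}$.*

**Proof.** In time $2^{O(\tau(k+1))}n^{O(1)}$, the algorithm of [Ami10] either certifies that $\mathrm{tw}(G)\ge\tau(k+1)$ or returns a decomposition of width $O(\tau(k+1))$. In the first case $\pi(G)\ge k+1$. In the second, compute $\pi(G)$. ∎

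### 6.2 Erdős–Pósa bounds

**Theorem 6.2.** *Let $\mathcal F$ be a family of connected graphs such that every graph of treewidth at least $r$ has a subgraph in $\mathcal F$. Then every graph has either $k$ disjoint subgraphs in $\mathcal F$, or a set of $\tilde O(kr)$ vertices that meets all its subgraphs in $\mathcal F$.*

**Proof.** We use a lemma from [CC13, Section 5.2], which builds on [FST11]. Suppose that treewidth $\tau(k)$ forces $k$ disjoint members of $\mathcal F$, where $\tau$ is superadditive and $\tau(k+1)=O(\tau(k))$. The lemma states that a graph with at most $k$ disjoint members has a hitting set of size $O(\tau(k)\log(k+1))$. Our function $\tau$ has these properties. ∎

## A Proofs Omitted from Section 2

### A.1 Proof of Lemma 2.2

Consider a cut with $e$ edges. Move each $C_i$ entirely to the side that holds more of its $\nu$-weight. The total weight moved is at most $e/\alpha$. Afterwards at most $e+e/\alpha\le2e/\alpha$ paths have their ends on different sides. So one side now has $\nu'$-weight at most $2e/(\alpha\beta)$, and it had at most $3e/(\alpha\beta)$ before. ∎

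### A.2 Proof of Lemma 2.3

Let $N$ be the total weight. A *separation* is a pair $(X,X')$ of vertex sets that covers the graph and has no edge between $X\setminus X'$ and $X'\setminus X$. Its *order* is $|X\cap X'|$. If the order is $o$, then at most $3o$ edges leave $X\setminus X'$, so one of $X,X'$ has weight at most $3o/\alpha+4o\le7o/\alpha$.

Call every set of size at most 1 free. Call a larger set $I$ free if $|I|\le\alpha N/25$ and no separation of order less than $|I|$ has $I\subseteq X$ and $\nu(X)\le N/2$.

Suppose that two subsets of free sets, each of size $y$, are not joined by a linkage. The graph is connected, so $y\ge2$. By Menger's theorem, a separation $(X,X')$ of order less than $y$ has one subset in each side. Say that $\nu(X)\le7y/\alpha$ and that $X$ contains the subset of the free set $I$. Then $(X\cup I,X')$ has order less than $|I|$, and $\nu(X\cup I)\le11|I|/\alpha<N/2$. This contradiction proves property 1.

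Property 2 is immediate unless $1\le|I|\le\alpha N/50$. In that range, call a separation *tight* if it has order $|I|$, $I\subseteq X$ and $\nu(X)\le N/2$. The separation with $X=I$ and $X'$ the whole vertex set is tight. Every tight separation has $\nu(X)\le7|I|/\alpha<N/4$.

If $(X_1,X_1')$ and $(X_2,X_2')$ are tight, consider $(X_1\cup X_2,X_1'\cap X_2')$ and $(X_1\cap X_2,X_1'\cup X_2')$. Their orders sum to $2|I|$, and each is at least $|I|$. So both are tight, and there is a largest tight side $X^*$. Every forbidden vertex lies in a tight side, and hence in $X^*$. Finally, $\nu(X^*)\le7|I|/\alpha$. ∎

### A.3 Proof of Lemma 2.4

While some component has a violating cut, delete the edges of that cut, and charge at most $\phi$ to each unit of weight on its lighter side. Each time a unit is charged, the weight of its component is at least halved. So each unit is charged at most $\log W$ times. ∎

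### A.4 Proof of Lemma 2.8

Let $N$ be the normalized biadjacency matrix, whose $(x,y)$ entry is the number of edges between $x$ and $y$ divided by $\sqrt{d(x)d(y)}$. It has norm 1, and each row and column has squared length at most $\epsilon$. By Cheeger's inequality, its second singular value is at most $1-\phi^2/2$. Put $\xi=\phi^2/100$.

We use the matrix Bernstein inequality [Tro12]. Let $X_i$ be independent symmetric matrices of dimension at most $n$, with mean zero, $\|X_i\|\le R$ and $\|\sum\mathbb EX_i^2\|\le\sigma^2$. Then
$$\Pr\Big[\big\|\textstyle\sum X_i\big\|\ge\xi\Big]\le2n\exp\big(-\xi^2/(2\sigma^2+2R\xi/3)\big).$$

Let $N_1$ consist of the columns in $U$, scaled by $\rho^{-1/2}$. The inequality, with $R=\sigma^2=\epsilon/\rho$, gives $\|N_1N_1^T-NN^T\|\le\xi$. The rows of $N_1$ have squared length at most $\epsilon/\rho$.

Let $N_2$ consist of the rows of $N_1$ in $U$, again scaled by $\rho^{-1/2}$. The inequality, with $R=\epsilon/\rho^2$ and $\sigma^2=2\epsilon/\rho^2$, gives $\|N_2^TN_2-N_1^TN_1\|\le\xi$. By the Chernoff bound, every vertex $x$ has $(1\pm\xi)\rho d(x)$ edges to $U$. The total failure probability of these three estimates is $O(n)e^{-\Omega(L^2)}\le1/n$.

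The normalized biadjacency matrix of $H[U]$ is $D_1N_2D_2$, where the $D_i$ are diagonal with norm at most $(1-\xi)^{-1/2}$. The square of its second singular value is therefore at most
$$\frac{1-\phi^2/2+2\xi}{(1-\xi)^2}\le1-\frac{\phi^2}4 .$$
By the easy direction of Cheeger's inequality, $H[U]$ has conductance at least $\phi^2/16$. ∎
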